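# Approximate quantum couplings and the composition law of quantum differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthe, Hsu, Ying, Yu and Zhou asked for a quantum version of approximate couplings and of the privacy logic apRHL. We prove a coupling theorem for $(\varepsilon,\delta)$-indistinguishable quantum states, channels and interactive systems. Two such systems differ by a bounded likelihood ratio, a failure of weight $\delta$, and a coherent error of amplitude $\sqrt{\delta(1-e^{-\varepsilon})}$.

From this we derive advanced composition for approximate quantum differential privacy against unrestricted adaptive adversaries, with matching lower bounds. With classical queries, the total failure probability of $k$ mechanisms is of order $k\delta$, although the classical theorems are false as literally stated. With quantum queries, and for concurrent interactive mechanisms, a further term of order $k^2\varepsilon\delta$ is necessary and sufficient, and we determine its leading constant.

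The couplings also give a relational logic with sound sequencing and frame rules. Finally, we prove Unruh's conjecture that the frame rule fails for ordinary entangled couplings.

## 1. Introduction

Two systems $A,B$ are *$(\varepsilon,\delta)$-close* if every distinguisher satisfies
$$\Pr[\text{accept }A]\le e^\varepsilon\Pr[\text{accept }B]+\delta,$$
and likewise with $A$ and $B$ exchanged. A mechanism is $(\varepsilon,\delta)$-differentially private if neighbouring data sets give $(\varepsilon,\delta)$-close systems.

Classically, $k$ adaptively chosen $(\varepsilon,\delta)$-private mechanisms are together $(k\varepsilon,k\delta)$-private. By the advanced composition theorem of Dwork, Rothblum and Vadhan [3], they are also
$$\big(\varepsilon\sqrt{2k\ln(1/\beta)}+k\varepsilon(e^\varepsilon-1),\ k\delta+\beta\big)\text{-private}\qquad(0<\beta<1).$$
Kairouz, Oh and Viswanath found the exact optimum [4]. The same bounds hold for concurrently running interactive mechanisms [6, 7].

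These theorems rest on an approximate coupling: outside an event of probability $\delta$, the likelihood ratio lies in $[e^{-\varepsilon},e^\varepsilon]$. Approximate couplings are also the semantics of apRHL [2], and finding their quantum version is the first open direction listed in [1].

The classical statement has no literal quantum version. Two distinct pure states can be $(\varepsilon,\delta)$-close, yet no nonzero part of one is dominated by any multiple of the other.

### Previous results

- Zhou and Ying [8] introduced quantum differential privacy. Hirche, Rouzé and Stilck França [9] found a gap in their composition proof. They proved the weaker bound $(\varepsilon_1+\varepsilon_2,\ \delta_1+e^{\varepsilon_1}\delta_2)$ for tensor products.
- Alabi and Nuradha [11] proved advanced composition for tensor products when $\delta=0$. For $\delta>0$ they proved it only against local measurements followed by classical post-processing.
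- Nuradha, Bhalerao, Hirche, Wilde and Xu [12] recently proved basic composition, with parameters $(\sum\varepsilon_i,\ 1-\prod(1-\delta_i))$, for tensor products against all measurements. The privacy loss here is linear in $k$.
- Advanced adaptive composition for general measurements is left open in [10]. For quantum queries, the only general bound we know is the hybrid bound $\big(k\varepsilon,\ \delta\frac{e^{k\varepsilon}-1}{e^\varepsilon-1}\big)$, as in [5].
- Among program logics, [14] treats additive errors, and the complete logic of [15] can express privacy of a given program. To our knowledge, neither yields a composition theorem for differential privacy.

### New results

We consider two models. In both, the adversary has unlimited quantum memory and may make arbitrary joint measurements.

**Classical queries.** In round $i=1,\dots,k$, the adversary applies an instrument to its memory. The outcomes so far select a pair of $(\varepsilon_i,\delta_i)$-close quantum states. The adversary receives a fresh copy of the first state in one world and of the second state in the other. Tensor products are the nonadaptive case.

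**Quantum queries.** For each $i$, the pair $A_i,B_i$ consists of $(\varepsilon_i,\delta_i)$-close channels or interactive quantum systems. The adversary interacts with $A_1,\dots,A_k$ or with $B_1,\dots,B_k$. It may send entangled messages and interleave the rounds adaptively.

As in [11, 12], different mechanisms have separate internal registers. Without an assumption of this kind, composition fails completely [11].

For $\varepsilon_i>0$, $\delta_i\ge0$ and $0<\beta<1$, put
$$\theta_i=\sqrt{\delta_i(1-e^{-\varepsilon_i})},\qquad v=\sum_i\varepsilon_i^2,\qquad \Delta=\sum_i\delta_i,\qquad \Theta=\sum_i\theta_i,$$
$$s_\beta=\frac v2+\sqrt{2v\ln(1/\beta)}.$$

**Theorem A (classical queries).** For all $\eta>0$ and $0<\beta<1$, the two worlds are $(s,\delta')$-close, where
$$s=s_\beta+\Delta+\eta,\qquad \delta'=e^\Delta-1+e^\Delta\left[\frac{\sum_i\theta_i^2}{1-e^{-\eta}}+e^\eta\beta\right].$$

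For example, $\eta=\max_i\varepsilon_i$ gives $\delta'\le e^\Delta(2\Delta+e^\eta\beta)$.

**Theorem B (quantum queries and concurrency).** For all $\eta>0$ and $0<\beta<1$, the two worlds are $(s,\delta')$-close, where
$$s=s_\beta+\Delta+2\Theta+\eta,\qquad \delta'=e^\Delta-1+e^\Delta\left[\frac{(e^\Theta-1)^2}{1-e^{-\eta}}+e^{2\Theta+\eta}\beta\right].$$
One may instead take $s=\sum_i\varepsilon_i+\eta$ and drop the term containing $\beta$.

The essential difference is that $\sum\theta_i^2$ becomes $(\sum\theta_i)^2$. The next theorem shows that both terms are necessary.

Take all parameters equal to $(\varepsilon,\delta)$ with $\delta>0$, so that $\Delta=k\delta$ and $\Theta=k\theta$. Let $\delta_{\rm cl}(s)$ and $\delta_{\rm qu}(s)$ be the least $\delta'$ for which every $k$-fold composition in the respective model is $(s,\delta')$-close. Write $\hat s=1-e^{-s}$.

**Theorem C (sharpness).**

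(a) If $\Delta<1$ and $s\ge2s_\Delta$, then up to absolute constant factors,
$$\delta_{\rm cl}(s)\asymp\Delta,\qquad \delta_{\rm qu}(s)\asymp\min\Big\{1,\ \Delta+\frac{\Theta^2}{\Theta+\hat s}\Big\}.$$

(b) Consider a sequence of parameters with $\delta\le\frac12$, $s\le1$, $s_\delta=o(s)$ and $s=o(k\varepsilon)$. If $\Theta=o(s)$, then
$$\delta_{\rm qu}(s)=(1+o(1))\,\frac{k^2\delta(1-e^{-\varepsilon})}{1-e^{-s}}.$$
If $\Delta=o(\varepsilon)$, then
$$\big(\tfrac12-o(1)\big)\frac{k\theta^2}{\hat s}\ \le\ \delta_{\rm cl}(s)-k\delta\ \le\ (1+o(1))\frac{k\theta^2}{\hat s}.$$
This lower bound already holds for tensor powers of qutrit states.

(c) For $k=2$ and fixed $\varepsilon$,
$$\liminf_{\delta\to0}\frac{\delta_{\rm qu}(2\varepsilon)}{\delta}\ge\frac4{1+e^{-\varepsilon}}>2.$$
For any $k$ with $k\theta\ge\pi/2$, we have $\delta_{\rm qu}(s)=1$ for every $s$.

Three consequences follow.

- At constant total privacy loss, $\varepsilon$ is about $k^{-1/2}$. For small $\delta$, the failure probability under quantum queries is then $k^{3/2}\delta$ up to logarithms, compared with $k\delta$ classically.
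- Basic composition, and hence the sequencing rule of apRHL, fails for quantum queries.
- The theorems of [3] and [4] fail as stated, even for product states. Take $\varepsilon=1/k$, $\delta=k^{-3}$ and $s=k^{-1/4}$. For large $k$ they would give at most $k\delta+\delta$, whereas (b) gives at least $k\delta+(\frac12-o(1))k^{1/4}\delta$.

All upper bounds come from one coupling theorem, proved in Section 3. Section 7 gives the resulting logic and the proof of Unruh's conjecture.

## 2. Preliminaries

All Hilbert spaces are finite-dimensional, and $\le$ denotes the Löwner order.

A *type* $\mathcal C$ is the set of positive semidefinite elements of an affine space of Hermitian operators. We require the trace to be constant on this affine space, and $\mathcal C$ to contain a positive definite operator. Thus $\mathcal C$ is compact and convex. A *test* is an operator $T\ge0$ with $\operatorname{tr}TC\le1$ for all $C\in\mathcal C$.

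Density operators form a type. So do the Choi operators of channels, and of interactive systems with fixed message spaces. For these types, the maps $C\mapsto\operatorname{tr}TC$ are exactly the acceptance probabilities of physical distinguishers with quantum memory [16, 17].

For Hermitian $X$, and for a matrix $x$ with any number of columns, define
$$p(X)=\sup_{T\text{ a test}}\operatorname{tr}TX,\qquad \|x\|=p(xx^*)^{1/2}=\sup_T\|T^{1/2}x\|_2 .$$
The functional $p$ is nonnegative, monotone and sublinear, and it equals $1$ on $\mathcal C$. The quantity $\|\cdot\|$ is a norm. For states, $p(X)=\operatorname{tr}X_+$ and $\|\cdot\|$ is the Hilbert–Schmidt norm.

In this notation, $A,B\in\mathcal C$ are $(\varepsilon,\delta)$-close exactly when $p(A-e^\varepsilon B)\le\delta$ and $p(B-e^\varepsilon A)\le\delta$.

**Lemma 1.** For every Hermitian $X$ there is $C\in\mathcal C$ with $X\le p(X)\,C$.

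*Proof.* The set $\{p(X)C-P: C\in\mathcal C,\ P\ge0\}$ is closed and convex. If $X$ lies outside it, a nonzero Hermitian $T$ strictly separates $X$ from it, and necessarily $T\ge0$. Rescale so that $\max_C\operatorname{tr}TC=1$. Then $T$ is a test and $\operatorname{tr}TX>p(X)$, a contradiction. ∎

Given types $\mathcal C_1,\dots,\mathcal C_k$, a *joint test* is an operator $T\ge0$ with $\operatorname{tr}T(C_1\otimes\dots\otimes C_k)\le1$ for all $C_i\in\mathcal C_i$.

Every quantum-query adversary defines a joint test. Indeed, the probability that it follows a given interleaving and accepts has the form $\operatorname{tr}T'\bigotimes_iC_i$ with $T'\ge0$, by the link product formula [17]. Summing over interleavings gives $T$.

On tensor products, $p$ and $\|\cdot\|$ refer to joint tests. If all but at most one of the Hermitian operators $X_i$ are positive semidefinite, then
$$p(X_1\otimes\dots\otimes X_k)\le\prod_ip(X_i).\tag{1}$$
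To see this, apply Lemma 1 to the exceptional factor first and then to the others.

We will also use the elementary inequality
$$ww^*\le e^\eta xx^*+\frac{(w-x)(w-x)^*}{1-e^{-\eta}}\qquad(\eta>0).\tag{2}$$

## 3. The coupling theorem

A factorization $B=bb^*$ is a purification of $B$. For a channel, the columns of $b$ are Kraus operators. The column index plays the role of a random tape. Our coupling describes both systems on the same tape, with $S^2$ as the likelihood ratio.

**Theorem D.** Let $A,B\in\mathcal C$ be $(\varepsilon,\delta)$-close, and put $b=B^{1/2}$. There are matrices $w$ and $S>0$ such that

1. $e^{-\varepsilon}\le S^2\le e^\varepsilon$;
2. $\|w-bS\|\le\theta:=\sqrt{\delta(1-e^{-\varepsilon})}$;
3. $p(A-ww^*)\le\delta$ and $p(ww^*-A)\le\delta$.

Conversely, conditions 1–3 imply $p(A-e^{2\varepsilon}B)\le2\delta$. Thus couplings in both directions characterize closeness up to a factor of two in each parameter.

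*Proof.* Put $\gamma=e^\varepsilon$ and $\kappa=\gamma-\gamma^{-1}$. By Lemma 1 there are $Z,Z'\in\delta\,\mathcal C$ with
$$A\le\gamma B+Z,\qquad B\le\gamma A+Z'.$$
Set $R=Z+Z'/\gamma$ and $r=R^{1/2}$. The two inequalities combine to give
$$0\le G:=\gamma B-A+Z\le\kappa B+R .$$

Douglas's lemma [18] states that $zz^*\le yy^*$ implies $z=yK$ for a contraction $K$. Apply it with $z=G^{1/2}$ and $y=[\sqrt\kappa\,b\ \ r]$. We obtain $M,N$ with
$$G^{1/2}=\sqrt\kappa\,bM+rN,\qquad M^*M+N^*N\le1 .$$
Define
$$S=(\gamma-\kappa MM^*)^{1/2},\qquad f=-\sqrt\kappa\;rNM^*S^{-1},\qquad w=bS+f .$$
Condition 1 holds because $0\le MM^*\le1$.

Put $Q=M^*M$. Since $N^*N\le1-Q$, every nonnegative function $\phi$ on $[0,1]$ satisfies
$$\|N\phi(Q)N^*\|_{\rm op}=\|\phi(Q)^{1/2}N^*N\phi(Q)^{1/2}\|_{\rm op}\le\sup_{0\le c\le1}(1-c)\phi(c).\tag{3}$$

*Condition 2.* We have $ff^*=\kappa\,rN\,Q(\gamma-\kappa Q)^{-1}N^*r$. For $0<c<1$, the Cauchy–Schwarz inequality gives
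$$\frac{\gamma-\kappa c}{c(1-c)}=\frac\gamma c+\frac1{\gamma(1-c)}\ge\frac{(1+\gamma)^2}\gamma .$$
By (3),
$$ff^*\le\frac{\kappa\gamma}{(1+\gamma)^2}R=\frac{\gamma-1}{\gamma+1}R.$$
Since $p(R)\le\delta(1+\gamma^{-1})$, it follows that $\|f\|^2\le\delta(1-\gamma^{-1})$.

*Condition 3.* Expanding the two products gives
$$ww^*=\gamma B-\kappa\,bMM^*b-\sqrt\kappa\,(bMN^*r+rNM^*b)+ff^*,$$
$$G=\kappa\,bMM^*b+\sqrt\kappa\,(bMN^*r+rNM^*b)+rNN^*r .$$
Adding them, we find $ww^*=A-Z+Y$, where
$$Y=rNN^*r+ff^*=rN\,\gamma(\gamma-\kappa Q)^{-1}N^*r .$$
Since $\gamma(1-c)\le\gamma-\kappa c$, inequality (3) gives $0\le Y\le R$. Therefore
$$A-Z\le ww^*\le A+Z'/\gamma,$$
which proves condition 3.

For the converse, apply (2) with $x=bS$ and $\eta=\varepsilon$, and use $bS^2b\le e^\varepsilon B$. ∎

Building a nearby operator from a contraction is familiar from the smoothing lemma of Datta and Renner [20], which moves a state by an amplitude of order $\sqrt\delta$. Here we use both privacy inequalities at once. This lowers the coherent error to at most $\sqrt{\varepsilon\delta}$ and leaves the rest of the error at the level of probabilities.

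## 4. Proof of Theorem B

We first pass to a notion of coupling that is closed under composition.

**Definition.** A *coupling of $A$ to $B$ of grade $(v,\Delta,\Theta)$* is a triple $(b,w,S)$ with $B=bb^*$ and $S\ge0$ such that

- **(C1)** $p(A-ww^*)\le e^\Delta-1$ and $\|w\|^2\le e^\Delta$;
- **(C2)** $\|w-bS\|\le e^{\Delta/2}(e^\Theta-1)$;
- **(C3)** $\|bS^\alpha\|^2\le\exp\big(\alpha(\Delta+2\Theta)+\alpha(\alpha-1)v/2\big)$ for all $\alpha\ge1$.

Condition (C3) is modelled on concentrated differential privacy [19]. The next lemma is an operator version of the Hoeffding-type bound used there.

**Lemma 2.** If $B=bb^*\in\mathcal C$, $S>0$ and $e^{-\varepsilon}\le S^2\le e^\varepsilon$, then for all $\alpha\ge1$,
$$\|bS^\alpha\|^2\le\|bS\|^{2\alpha}\,e^{\alpha(\alpha-1)\varepsilon^2/2}.$$

*Proof.* Let $m=\|bS\|^2\in[e^{-\varepsilon},e^\varepsilon]$. By Lemma 1, $bS^2b^*\le mC$ for some $C\in\mathcal C$. Let $\ell(y)=a_0+a_1y$ be the chord of $y^\alpha$ over $[e^{-\varepsilon},e^\varepsilon]$, so that $a_1>0$. Then
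$$0\le bS^{2\alpha}b^*\le a_0B+a_1mC .$$
The right side is $\ell(m)$ times an affine combination of $B$ and $C$. This combination is positive semidefinite, so it lies in $\mathcal C$. Hence
$$\|bS^\alpha\|^2\le\ell(m)=\mathbb E L^\alpha,$$
where $L$ is the random variable with values $e^{\pm\varepsilon}$ and mean $m$.

The second derivative of $\alpha\mapsto\ln\mathbb EL^\alpha$ is the variance of a variable in $[-\varepsilon,\varepsilon]$, so it is at most $\varepsilon^2$. Thus $\ln\mathbb EL^\alpha-\alpha(\alpha-1)\varepsilon^2/2$ is concave. Its values at $0$ and $1$ are $0$ and $\ln m$, so it is at most $\alpha\ln m$ for $\alpha\ge1$. ∎

**Lemma 3.**

(i) An $(\varepsilon,\delta)$-close pair has a coupling of grade $(\varepsilon^2,\delta,\theta)$.

(ii) A tensor product of couplings is a coupling with respect to joint tests, and the grades add.

*Proof.* (i) Take the triple from Theorem D. Conditions (C1) and (C2) are immediate. Also $\|bS\|\le e^{\delta/2}+\theta\le e^{\delta/2+\theta}$, so Lemma 2 gives (C3).

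(ii) Let $(b_i,w_i,S_i)$ have grade $(v_i,\Delta_i,\Theta_i)$, and let $A,b,w,S$ denote the tensor products. Inequality (1) gives (C3) and the bound on $\|w\|$. Next,
$$A-ww^*=\sum_i\Big(\bigotimes_{j<i}w_jw_j^*\Big)\otimes(A_i-w_iw_i^*)\otimes\Big(\bigotimes_{j>i}A_j\Big).$$
By (1),
$$p(A-ww^*)\le\sum_ie^{\Delta_1+\dots+\Delta_{i-1}}(e^{\Delta_i}-1)=e^\Delta-1.$$
Finally, write $b_iS_i=w_i-f_i$ and expand the tensor product. The triangle inequality and (1) give
$$\|w-bS\|\le e^{\Delta/2}\sum_{\emptyset\ne I\subseteq[k]}\ \prod_{i\in I}(e^{\Theta_i}-1)=e^{\Delta/2}(e^\Theta-1).\qquad∎$$

**Lemma 4.** Suppose $B=bb^*$, $S\ge0$, and $\|bS^\alpha\|^2\le e^{\alpha\mu+\alpha(\alpha-1)v/2}$ for all $\alpha\ge1$. Then for every $w$, every $\eta>0$ and every $0<\beta<1$,
$$p\big(A-e^{s_\beta+\mu+\eta}B\big)\le p(A-ww^*)+\frac{\|w-bS\|^2}{1-e^{-\eta}}+e^{\mu+\eta}\beta .$$
This holds for tests and for joint tests.

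*Proof.* By continuity we may assume $v>0$. For $t>0$ and $\alpha\ge1$ we have $S^2\le t+t^{1-\alpha}S^{2\alpha}$. Together with (2), this gives
$$ww^*\le e^\eta tB+e^\eta t^{1-\alpha}\,bS^{2\alpha}b^*+\frac{(w-bS)(w-bS)^*}{1-e^{-\eta}} .$$
Put $u=\sqrt{2v\ln(1/\beta)}$, $t=e^{\mu+v/2+u}$ and $\alpha=1+u/v$. Then
$$t^{1-\alpha}\|bS^\alpha\|^2\le e^{\mu-u^2/(2v)}=e^\mu\beta.$$
The claim follows from monotonicity and sublinearity of $p$. ∎

*Proof of Theorem B.* Lemma 3 gives a coupling of $\bigotimes A_i$ to $\bigotimes B_i$ of grade $(v,\Delta,\Theta)$. Apply Lemma 4 with $\mu=\Delta+2\Theta$, and then repeat with the two worlds exchanged. For the last sentence of the theorem, use (2) together with $S^2\le e^{\sum\varepsilon_i}$ in place of Lemma 4. ∎

## 5. Proof of Theorem A

With classical queries, the coherent error can be made orthogonal to the main term separately for each query. The errors then add in squares. A similar orthogonality condition separates linear from quadratic growth of Fisher information in channel estimation [21].

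**Setup.** Refining the adversary's instruments only enlarges its view. So we may assume that after history $h$, outcome $q$ has a single Kraus operator $K_{hq}$, with $\sum_qK_{hq}^*K_{hq}=1$. The initial memory may be taken trivial. Let $(A_h,B_h)$ be the pair of states selected by a nonempty history $h$.

For any family of matrices $a=(a_h)$, define
$$F_\emptyset(a)=1,\qquad F_{hq}(a)=\big(K_{hq}F_h(a)\big)\otimes a_{hq},\qquad \widehat a=\bigoplus_{|h|=k}F_h(a).$$
Then $\widehat a\,\widehat a^{\,*}$ is the final history and memory when the answer to $h$ is $a_ha_h^*$. Since $\sum_q\|K_{hq}F\|^2=\|F\|^2$ for every $F$,
$$\sum_{|h|=j}\|F_h(a)\|^2\le\prod_{i\le j}\max_{|h|=i}\|a_h\|^2 .\tag{4}$$
Let $\mathbf A,\mathbf B$ be the final states in the two worlds.

**Choice of couplings.** For $|h|=i$, take $(b_h,w_h,S_h)$ from Theorem D. Let $x_h=c_hb_hS_h$ be the orthogonal projection of $w_h$ onto the line spanned by $b_hS_h$. Multiplying $w_h$ by a phase changes neither $w_hw_h^*$ nor the distance from $w_h$ to this line. So we may assume $c_h\ge0$. With $f_h=w_h-x_h$, we then have
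$$f_h\perp x_h,\qquad \|f_h\|\le\theta_i,\qquad \|x_h\|^2\le\|w_h\|^2\le e^{\delta_i}.$$

Let $\mathbf S$ be the direct sum, over complete histories, of the tensor products of the matrices $c_hS_h$ along the history. Then $\mathbf B=\widehat b\,\widehat b^{\,*}$ and $\widehat x=\widehat b\,\mathbf S$. We bound the three quantities needed in Lemma 4.

**Moments.** By Lemma 2,
$$\|b_h(c_hS_h)^\alpha\|^2\le\|x_h\|^{2\alpha}e^{\alpha(\alpha-1)\varepsilon_i^2/2}.$$
By (4), $\|\widehat b\,\mathbf S^\alpha\|^2\le e^{\alpha\Delta+\alpha(\alpha-1)v/2}$.

**Coherent error.** Put $D_h=F_h(w)-F_h(x)$ and $d_i=\sum_{|h|=i}\|D_h\|^2$. Then
$$D_{hq}=\big(K_{hq}F_h(w)\big)\otimes f_{hq}+(K_{hq}D_h)\otimes x_{hq},$$
and the two summands are orthogonal. Hence
$$d_i\le e^{\delta_1+\dots+\delta_{i-1}}\theta_i^2+e^{\delta_i}d_{i-1}.$$
It follows that $\|\widehat w-\widehat x\|^2=d_k\le e^\Delta\sum_i\theta_i^2$.

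**Failure.** Let $V_i$ be the final operator when the answers are $w_hw_h^*$ in rounds $1,\dots,i$ and $A_h$ afterwards. Thus $V_0=\mathbf A$ and $V_k=\widehat w\,\widehat w^{\,*}$.

The difference $V_{i-1}-V_i$ is obtained by answering $A_h-w_hw_h^*$ in round $i$. Replacing this answer by its positive part gives a positive semidefinite upper bound, whose trace is at most $e^{\delta_1+\dots+\delta_{i-1}}\delta_i$ by (4). Summing over $i$ gives $p(\mathbf A-\widehat w\,\widehat w^{\,*})\le e^\Delta-1$.

Now apply Lemma 4 with $\mu=\Delta$, and repeat with the two worlds exchanged. ∎

## 6. Proof of Theorem C

### Three examples

**Classical failure.** The distributions $(\delta,1-\delta,0)$ and $(0,1-\delta,\delta)$ show that, for every $s$,
$$\delta_{\rm cl}(s),\ \delta_{\rm qu}(s)\ \ge\ 1-(1-\delta)^k\ \ge\ \Delta-\Delta^2/2 .\tag{5}$$

**A small rotation.** Let $\psi,\psi'$ be unit vectors with $z=\sqrt{1-|\langle\psi,\psi'\rangle|^2}>0$, and let $t>1$. On their span, $\psi\psi^*-t\psi'\psi'^*$ has trace $1-t$ and determinant $-tz^2$. Its positive eigenvalue $\lambda$ therefore satisfies $\lambda(\lambda+t-1)=tz^2$. Also $\lambda\le z$, which is its value at $t=1$. Hence
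$$\frac{z^2}{z+1-1/t}\le\lambda\le\frac{z^2}{1-1/t}.\tag{6}$$

Let $\varphi=\min\{\theta,\pi/(2k)\}$ and $U=\operatorname{diag}(e^{i\varphi},e^{-i\varphi})$. For every pure input, including any reference system, the outputs of $U$ and of the identity have overlap at least $\cos\varphi$. Thus $z\le\theta$, and by (6) the two channels are $(\varepsilon,\delta)$-close.

As in the discrimination of unitaries [22], repeated use adds the angles. Passing $|+\rangle$ through all $k$ channels gives
$$\delta_{\rm qu}(s)\ge\frac{z^2}{z+\hat s},\qquad z=\sin\min\{\Theta,\pi/2\}.\tag{7}$$
If $\Theta\ge\pi/2$, the two final states are orthogonal.

**Failure and rotation together.** Put $\gamma=e^\varepsilon$, $y=\delta/2$ and $c=\sqrt{(1-\gamma^{-1})(1-\delta)y}$. On a qutrit, take
$$\rho=\begin{pmatrix}1-\delta&0&0\\0&0&0\\0&0&\delta\end{pmatrix},\qquad \sigma=\begin{pmatrix}1-y&c&0\\c&y&0\\0&0&0\end{pmatrix}.$$
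The Schur complement $1-y-c^2/y$ is at least $(1-\delta)/\gamma$, so $\gamma\sigma\ge(1-\delta)|0\rangle\langle0|$. Hence $\sigma$ is a state and $\operatorname{tr}(\rho-\gamma\sigma)_+\le\delta$.

For the other direction, let $E$ be the upper $2\times2$ block of $\sigma-\gamma\rho$. The diagonal entries of $\delta I-E$ are $(\gamma-1)(1-\delta)+y$ and $y$, whose product is at least $c^2$. So both eigenvalues of $E$ are at most $\delta$. Their sum $1-\gamma(1-\delta)$ is also at most $\delta$, and therefore $\operatorname{tr}E_+\le\delta$. The pair is thus $(\varepsilon,\delta)$-close.

Let $0<s\le1$ and $t=e^s$. Let $W$ be the normalized uniform superposition of the $k$ strings with one symbol $1$ and all other symbols $0$. Then
$$\langle0^k|\sigma^{\otimes k}|W\rangle=\sqrt k\,c(1-y)^{k-1}\ge\sqrt k\,c(1-\Delta),\qquad \langle W|\sigma^{\otimes k}|W\rangle\le y+kc^2 .$$
Put $\chi=x|0^k\rangle-|W\rangle$ with $x=t\sqrt k\,c/(t-1)$. We obtain
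$$\begin{aligned}\langle\chi|\rho^{\otimes k}-t\sigma^{\otimes k}|\chi\rangle&\ge-x^2(t-1+\Delta)+2tx\sqrt k\,c(1-\Delta)-tkc^2-ty\\&=\frac{kc^2}{\hat s}\big(1-O(\Delta/s)\big)-ty .\end{aligned}$$
Use as a test the projector onto $\chi$ plus the projector onto all strings containing a $2$. Since $c^2=(1-\delta)\theta^2/2$, this gives
$$\delta_{\rm cl}(s)\ge\Delta-\frac{\Delta^2}2+\frac1{1+x^2}\left[\frac{(1-\delta)k\theta^2}{2\hat s}\big(1-O(\Delta/s)\big)-O(\delta)\right].\tag{8}$$

### Part (a)

The lower bounds follow from (5) and (7).

For the upper bounds, note that $(s+u,\delta')$-closeness implies $(s,\delta'+u)$-closeness for $u\ge0$. This holds because every probability $P$ satisfies $P\le e^{-u}P+u$. We call this step *shifting by $u$*. Take $\beta=\Delta$. We may assume $\Delta\le\frac12$, since otherwise the upper bounds are trivial.

For classical queries, take $\eta=\min\{\varepsilon,1\}$. Then $\eta\le s_\Delta\le s/2$ and $k\theta^2/(1-e^{-\eta})\le2\Delta$. Theorem A and a shift by $\Delta$ give $\delta_{\rm cl}(s)=O(\Delta)$.

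For quantum queries we may likewise assume $\Theta\le\frac12$. Put $m=\min\{s,1\}$, so that $m\asymp\hat s$.

- If $\Theta\le m/8$, take $\eta=m/4$. Then $s_\Delta+2\Theta+\eta\le s$. Theorem B and a shift by $\Delta$ give $O(\Delta+\Theta^2/m)$.
- If $\Theta>m/8$, take $\eta=\Theta$. Theorem B and a shift by $\Delta+3\Theta$ give $O(\Delta+\Theta)$.

In both cases the bound is $O\big(\Delta+\Theta^2/(\Theta+\hat s)\big)$.

### Part (b)

Since $\varepsilon\le s_\delta=o(s)$, we have $\varepsilon\to0$ and $\theta^2\sim\varepsilon\delta$. Since $s=o(k\varepsilon)$, we have $\delta=o(k\theta^2/\hat s)$, or equivalently $\Delta=o(\Theta^2/\hat s)$.

Suppose $\Theta=o(s)$. Then also $\Delta=o(s)$. Apply Theorem B with $\beta=\delta$ and $\eta=s-s_\delta-\Delta-2\Theta\sim s$. This gives $\delta_{\rm qu}(s)\le(1+o(1))\Theta^2/\hat s$, which matches (7).

Suppose $\Delta=o(\varepsilon)$. Then $\Delta=o(s)$ and $\Delta^2=o(k\theta^2/\hat s)$. Theorem A with $\beta=\delta$ and $\eta=s-s_\delta-\Delta\sim s$ gives the upper bound. The lower bound follows from (8), because $x^2=O(\Delta\varepsilon/s^2)=o(1)$.

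### Part (c)

For $k=2$, $s=2\varepsilon$ and $\delta\to0$, the right side of (7) is asymptotic to
$$\frac{4\theta^2}{1-e^{-2\varepsilon}}=\frac{4\delta}{1+e^{-\varepsilon}}.$$
The second assertion follows from the orthogonality noted after (7). ∎

## 7. A quantum apRHL

Programs in this section terminate almost surely, so they denote channels. Following the span semantics of [23], an *assertion* is a triple $\Phi=(X,L_1,L_2)$, where $L_i$ is a channel from the space $X$ to the state space $H_i$ of program $i$. The basic examples are:

- quantum equality, $\mathrm{Eq}=(H,\mathrm{id},\mathrm{id})$;
- a classical relation with its two projections;
- a subspace $X\subseteq H_1\otimes H_2$ with the two partial traces, as in [1].

Let $\Psi=(Y,M_1,M_2)$ be another assertion, and let $g=(v,\Delta,\Theta)$. The judgment $P_1\sim_gP_2:\Phi\Rightarrow\Psi$ is *valid* if there are channels $G_1,G_2$ from $X$ to $Y$ such that $M_iG_i=P_iL_i$ and $G_1$ has a coupling to $G_2$ of grade $g$.

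The tensor product of assertions is taken componentwise. The sum $\bigoplus_m\Phi_m$ has space $\bigoplus_mX_m$. Its channels measure $m$, apply $L_i^m$, and output $m$ in a classical register. A case statement consumes that register and runs branch $m$.

**Theorem E.** The following rules are sound.

- **Mechanism.** If $P_1L_1$ and $P_2L_2$ are $(\varepsilon,\delta)$-close, then $P_1\sim_{(\varepsilon^2,\delta,\theta)}P_2:\Phi\Rightarrow\mathrm{Eq}$.
- **Equality.** $P\sim_0P:\mathrm{Eq}\Rightarrow\mathrm{Eq}$ for every $P$.
- **Sequence.** If $P_1\sim_gP_2:\Phi\Rightarrow\Psi$ and $P_1'\sim_{g'}P_2':\Psi\Rightarrow\Xi$, then $P_1;P_1'\sim_{g+g'}P_2;P_2':\Phi\Rightarrow\Xi$.
- **Frame.** If $P_1\sim_gP_2:\Phi\Rightarrow\Psi$, then $P_1\otimes\mathrm{id}\sim_gP_2\otimes\mathrm{id}:\Phi\otimes\Xi\Rightarrow\Psi\otimes\Xi$.
- **Case.** If $P_1^m\sim_gP_2^m:\Phi_m\Rightarrow\Psi$ for every $m$, then the two case statements are related with grade $g$ from $\bigoplus_m\Phi_m$ to $\Psi$.
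- **Privacy.** If $P_1\sim_gP_2:\Phi\Rightarrow\mathrm{Eq}$, then $p(P_1L_1-e^sP_2L_2)\le\delta'$, with $s$ and $\delta'$ given by the displayed formulas of Theorem B.

*Proof.* Mechanism is Lemma 3(i), and Privacy is Lemma 4. For Equality, take $w=b$ and $S=1$.

For Sequence, use the witnesses $G_i'G_i$. The Choi operator of a composite is $K(C\otimes C')K^*$, where $C,C'$ are the two Choi operators and $K$ contracts the middle registers with $\sum_j\langle jj|$. If $T$ is a test, then $K^*TK$ is a joint test. So if $(b,w,S)$ is the tensor product coupling from Lemma 3(ii), then $(Kb,Kw,S)$ is the required coupling.

For Frame, use the witnesses $G_i\otimes\mathrm{id}$. The same argument applies with $K=1\otimes\sum_j|jj\rangle$.

For Case, take direct sums of the witnesses and of the couplings. A direct sum of Choi operators of channels is the Choi operator of a channel. Lemma 1 therefore gives $p(\bigoplus_mZ_m)\le\max_mp(Z_m)$, and (C1)–(C3) follow. ∎

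At grade $0$, Lemma 4 forces $G_1\le G_2$, and hence $G_1=G_2$ because their Choi operators have equal trace. Validity then means that a single channel witnesses the judgment, in the spirit of the product-program variant discussed in [13].

We now compare this with the projective judgment of [1]. For subspaces $X,Y\subseteq H_1\otimes H_2$, write $\models P_1\sim P_2:X\Rightarrow Y$ if the following holds. For every state $\rho$ supported in $X$, some state supported in $Y$ has marginals $P_1(\operatorname{tr}_2\rho)$ and $P_2(\operatorname{tr}_1\rho)$.

Unruh [13] conjectured that this notion violates the frame rule. The frame rule of [1] carries a separability side condition.

**Theorem F.**

(i) The judgment $\models P_1\otimes\mathrm{id}\sim P_2\otimes\mathrm{id}:X\otimes R\Rightarrow Y\otimes R$ holds for all auxiliary spaces $R_1,R_2$ and all subspaces $R\subseteq R_1\otimes R_2$ if and only if $P_1\sim_0P_2:X\Rightarrow Y$ is valid.

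(ii) There are qutrit programs and subspaces $X,Y$ for which this judgment holds whenever $R=R_1\otimes R_2$, but fails for a two-dimensional $R$. Hence Unruh's conjecture is true.

*Proof.* (i) If $G$ is a witness of grade $0$, then $(G\otimes\mathrm{id})(\rho)$ is the required output state.

Conversely, let $X'$ be a copy of $X$ and put $R_1=R_2=X'\oplus\mathbb C|{*}\rangle$. Let $R$ be the range of the isometry
$$J\psi=\big(\psi\otimes|{*}\rangle+|{*}\rangle\otimes\psi\big)/\sqrt2 .$$
Both marginals of $J\omega J^*$ equal
$$\mathcal E(\omega)=\tfrac12\big(\omega+\operatorname{tr}(\omega)\,|{*}\rangle\langle{*}|\big),$$
and the linear map $\mathcal E$ is injective.

Let $\Omega$ be a maximally entangled state on $X\otimes X'$, and use the input $(1\otimes J)\Omega(1\otimes J)^*$. The output state has the form $(1\otimes J)\sigma(1\otimes J)^*$ for a state $\sigma$ on $Y\otimes X'$. Cancelling $\mathcal E$ in the two marginal conditions gives
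$$(\operatorname{tr}_2\otimes\,\mathrm{id})\sigma=(P_1\operatorname{tr}_2\otimes\,\mathrm{id})\Omega,\qquad(\operatorname{tr}_1\otimes\,\mathrm{id})\sigma=(P_2\operatorname{tr}_1\otimes\,\mathrm{id})\Omega .$$
In particular, $\sigma$ is maximally mixed on $X'$. So $\sigma=(G\otimes\mathrm{id})\Omega$ for a channel $G$, and the two equations say that $G$ is a witness.

(ii) Take $H_i=\mathbb C^2\oplus\mathbb C|{*}\rangle$, and put
$$X=J(\mathbb C^2),\qquad Y=(\mathbb C^2\otimes\mathbb C^2)\oplus\mathbb C|{**}\rangle.$$
Let $P_1$ measure in the basis $|0\rangle,|1\rangle,|{*}\rangle$, and let $P_2$ measure in the basis $|+\rangle,|-\rangle,|{*}\rangle$.

Consider any input supported in $X\otimes R_1\otimes R_2$. Its $i$-th output marginal has the form $\frac12(\alpha_i+\alpha_i')$, where the state $\alpha_i$ is supported in $\mathbb C^2\otimes R_i$ and the state $\alpha_i'$ in $|{*}\rangle\otimes R_i$. The state $\frac12(\alpha_1\otimes\alpha_2+\alpha_1'\otimes\alpha_2')$ has these marginals and the required support. So the judgment holds for $R=R_1\otimes R_2$.

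Suppose it also held for $R=J(\mathbb C^2)$. The proof of (i) then gives a witness $G$ on $X\cong\mathbb C^2$. Put
$$E_{ab}=G^*(|ab\rangle\langle ab|)\ge0,\qquad a\in\{0,1\},\ b\in\{+,-\}.$$
Since the output of $G$ is supported in $Y$,
$$\sum_bE_{ab}=\tfrac12|a\rangle\langle a|,\qquad\sum_aE_{ab}=\tfrac12|b\rangle\langle b| .$$
Each $E_{ab}$ is thus supported on two different lines, so it is zero. This contradicts the displayed equations. ∎

## 8. What remains open

Theorem C determines both composition profiles up to constant factors in the range of part (a), and their leading terms in the regimes of part (b). We do not obtain an exact finite-$k$ formula like that of [4]. A factor of two remains in the second-order term for classical queries. The logic has no rule for unbounded loops with nonzero privacy cost.
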